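# Internally stable Runge–Kutta methods of every order with optimal stability polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** An optimal stability polynomial of degree $s$ and order $p$ is not yet a Runge–Kutta method. The method must also satisfy the nonlinear order conditions and limit the amplification of errors made in its stages. We prove that for large $s$ these requirements cost no extra stage and no reduction of the step size. For every $p$ and every connected set in the left half-plane containing the origin, each optimal or nearly optimal polynomial of large degree $s$ belongs to an $s$-stage explicit method of order $p$ whose internal errors are amplified by $O(s^2)$ in total. The constants do not depend on the set. This is the bound known for Runge–Kutta–Chebyshev methods of orders one and two, and the exponent cannot be lowered. In particular, there are internally stable, low-storage methods of every order with the longest possible real stability interval.

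## 1. Stability polynomials and Runge–Kutta methods

Explicit Runge–Kutta (RK) methods for
$$U'(t)=F(t,U(t)),\qquad U(t_0)=U_0,$$
are often designed in two steps. One first finds a polynomial $P(z)=e^z+O(z^{p+1})$ of degree $s$ that allows the largest stable step $\tau$ for the spectrum at hand. One then looks for a method with stability polynomial $P$. The first step can be done by convex optimization, while the second was left as a separate problem in [9]. It meets two obstacles:

- for $p\ge3$ there are order conditions that $P$ does not determine;
- when $s$ is large, errors made in the stages may be greatly amplified within one step.

We work with the Shu–Osher form
$$Y_0=U_n,\qquad Y_i=Y_0+\sum_{j=1}^{i-1}\alpha_{ij}(Y_j-Y_0)+\tau\beta_iF(t_n+c_{i-1}\tau,Y_{i-1})\quad(1\le i\le s),\qquad U_{n+1}=Y_s. \tag{1.1}$$
Suppose that a residual $r_i$ is added to the equation for $Y_i$, and that $F(U)=\lambda U$, $z=\tau\lambda$. Then $U_{n+1}$ changes by $\sum_iQ_i(z)r_i$, where the $Q_i$ are the *internal stability polynomials*. Ketcheson, Lóczi and Parsani [10] developed the general theory of these polynomials. They showed that amplification can make a standard method fail, and left open how far it can be reduced.

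The classical positive result concerns the Runge–Kutta–Chebyshev (RKC) methods [20]. Their internal errors are amplified by $O(s^2)$ in total [21]. However, they have order at most two, they are tied to the negative real axis, and at order two they attain about 80% of the optimal interval.

Schemes of order up to four with adjustable stability polynomials go back to [19]. The DUMKA and ROCK methods [13, 1] reach order four on nearly optimal intervals, but with large internal amplification [18]. Higher orders have been obtained through extrapolation [12], splitting [14], or iteration on an implicit method [2], all at additional cost. For other spectra, optimized polynomials have been turned into methods numerically [15, 6]. The closest work is that of Shankar and Chan [18]. They obtain orders three and four with low amplification by running several Gegenbauer recurrences, which requires more stages than the degree of $P$.

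Here we fix $s$, $p$ and $P$, and choose both the method and its implementation. Our main result, Theorem 2.2, removes both obstacles for every order and every connected spectral set, using exactly $s$ stages.

In Section 3 we realize $P$ by a recurrence for Faber polynomials, a familiar tool for matrix functions [3]. In Section 4 we satisfy the order conditions by a well-conditioned change of stages that leaves $P$ untouched. In Section 5 we give the implementation and bound its errors.

### 1.1 Preliminaries

A *triple* $(A,b,c)$ consists of a real strictly lower triangular matrix and two real vectors, all of size $s-1$. It defines the $s$-stage method
$$Y_j=Y_0+\tau c_jF_0+\tau\sum_kA_{jk}(F_k-F_0),\qquad U_{n+1}=Y_0+\tau F_0+\tau\sum_kb_k(F_k-F_0),$$
where $F_k=F(t_n+c_k\tau,Y_k)$ and $c_0=0$. This is the Butcher form with its first column eliminated. On the test equation, $Y_j=(1+R_j(z))U_n$ and $U_{n+1}=P(z)U_n$, where $R=(R_1,\dots,R_{s-1})^\top$ and
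$$R=z(c+AR),\qquad P=1+z(1+b^\top R). \tag{1.2}$$
We call $1+R_j$ the *stage polynomials*.

For rooted trees define vectors $\psi(t)$ and, when $|t|\ge2$, $\varphi(t)$ by
$$\psi(\bullet)=c,\qquad \varphi([t_1,\dots,t_k])=\psi(t_1)\cdots\psi(t_k),\qquad \psi(t)=A\varphi(t),$$
with products taken componentwise. Note that $\psi(t)=\varphi([t])$. The method has order $p$ if and only if the weight $b^\top\varphi(t)$ equals $1/t!$ for $2\le|t|\le p$, where $t!$ is the density of $t$ [4].

Write $t^{(0)}=t$ and $t^{(l+1)}=[t^{(l)}]$. Call $t$ *branched* if its root has at least two children. Every tree is either $\bullet^{(l)}$ or $t^{(l)}$ for a unique branched $t$. The conditions for the trees $\bullet^{(l)}$ say exactly that $P(z)=e^z+O(z^{p+1})$.

An invertible lower triangular matrix $S$ defines a *change of stages*
$$(A,b,c)\mapsto(SAS^{-1},\,S^{-\top}b,\,Sc).$$
By (1.2), it replaces $R$ by $SR$ and preserves $P$. In general it changes the weights of the remaining trees.

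We write $\|h\|_K=\max_K|h|$, and $\|\cdot\|$ for the Euclidean norm. The sum of the absolute values of the coefficients of a polynomial $\pi$ is $|\pi|$. The vector of ones is $\mathbf 1$, and the coordinate vectors are $\mathbf e_j$.

### 1.2 An example

Let the spectrum fill $[-\rho,0]$, with $\rho$ of order $s^2$. A natural choice of stage polynomials is $T_j(1+2z/\rho)$, where $T_j$ is the Chebyshev polynomial. Every $P$ can be realized with these stages. Taylor expansion gives
$$c_j=\frac{2j^2}{\rho},\qquad (Ac)_j=\frac{c_j^2}{6}-\frac{c_j}{3\rho}.$$
If $P$ has order three, then $b^\top c=1/2$ and $b^\top Ac=1/6$. Hence $b^\top c^2=1+1/\rho$, whereas order three requires $1/3$.

One can repair the order by composing with a short finishing method. But a perturbation of its input is multiplied by its stability polynomial. For a fixed polynomial of degree $q$, this factor is of order $s^{2q}$ at $z=-\rho$. We will instead spread the repair over all stages.

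## 2. Internally stable realization of optimal polynomials

Let $\Pi_{s,p}$ be the set of real polynomials of degree at most $s$ with $P(z)=e^z+O(z^{p+1})$.

**Definition 2.1.** A set $K\subset\{\operatorname{Re}z\le0\}$ is *admissible* if it is compact, connected, symmetric about the real axis, and contains $0$ and at least one other point. We put $\rho=\max_K|z|$ and
$$h_{s,p}(K)=\sup\{h>0:\ \|P\|_{hK}\le1\text{ for some }P\in\Pi_{s,p}\}.$$
For $0<\theta\le1$, we call $P\in\Pi_{s,p}$ *$\theta$-optimal* for $K$ if $\|P\|_K\le1$ and $h_{s,p}(K)\le1/\theta$.

Thus the step size is absorbed into $K$, and is at least $\theta$ times the largest possible. Optimal polynomials correspond to $\theta=1$. A $\theta$-optimal $P$ remains so if $K$ is enlarged to the whole component of $\{|P|\le1,\ \operatorname{Re}z\le0\}$ containing $0$.

**Theorem 2.2.** *Let $p\ge1$ and $0<\theta\le1$. There are constants $s_0$ and $C$, depending only on $p$ and $\theta$, with the following property. If $s\ge s_0$, $K$ is admissible and $P\in\Pi_{s,p}$ is $\theta$-optimal for $K$, then there is an $s$-stage scheme (1.1) with real coefficients such that:*

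1. *It has order $p$ for general nonlinear systems, and its stability polynomial is $P$.*
2. *For all $z\in K$,*
$$\sum_{i=1}^s|Q_i(z)|\le Cs^2.$$
*If $Z$ is a normal matrix with spectrum in $K$, or any matrix with numerical range in $K$, then*
$$\Big\|\sum_{i=1}^sQ_i(Z)r_i\Big\|\le Cs^2\max_i\|r_i\|.$$
3. *Put $\Lambda=1$ if $K$ is convex and $\Lambda=\sqrt s$ otherwise. Then the stage polynomials are bounded by $C\Lambda$ on $K$, and*
$$|\beta_i|\le C/\rho\quad(i\le s),\qquad \sum_j|\alpha_{ij}|\le C\Lambda\quad(i<s),\qquad \sum_j|\alpha_{sj}|\le C\sqrt s.$$

Part 3 matters because roundoff residuals scale with the coefficients and the stage values. The larger bound in the last row is harmless, since $Q_s=1$.

On the real axis we obtain a counterpart of the RKC methods at every order. Let $\rho_{s,p}$ be the largest $\rho$ such that some $P\in\Pi_{s,p}$ is bounded by one on $[-\rho,0]$.

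**Corollary 2.3.** *For each $p$ there is a constant $C$ such that, for all large $s$, some $s$-stage method of order $p$ is stable on all of $[-\rho_{s,p},0]$ and can be run while storing at most $C$ vectors. Moreover, $\rho_{s,p}\ge s^2/C$.*

*Let $F=LU+G(t,U)$, where $L$ is symmetric, the spectrum of $\tau L$ lies in $[-\rho_{s,p},0]$, and $G$ has Lipschitz constant $\ell$ in $U$. If $C\tau\ell\le1$, then the difference $\epsilon_n$ between the perturbed and unperturbed numerical solutions satisfies*
$$\|\epsilon_{n+1}\|\le(1+C\tau\ell)\|\epsilon_n\|+Cs^2\max_i\|r_i\|.$$

If no error bound is wanted, nothing need be assumed about stability.

**Corollary 2.4.** *For each $p$ and all sufficiently large $s$, every $P\in\Pi_{s,p}$ of exact degree $s$ is the stability polynomial of an $s$-stage explicit method of order $p$.*

**Remark 2.5.** The exponent $2$ is optimal. Apply any consistent method, in any Shu–Osher form with derivative coefficients $\beta_{ij}$, to $U'=1$. The terms $\tau\sum_j\beta_{ij}$ act as residuals for $U'=0$, so
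$$\sum_iQ_i(0)\sum_j\beta_{ij}=1.$$
If $\sum_j|\beta_{ij}|\le C/\rho$ for every $i$, then $\sum_i|Q_i(0)|\ge\rho/C$. This is of order $s^2$ in Corollary 2.3. Larger coefficients do not help: by the same identity, evaluation errors of size $\varepsilon\rho$ in $\tau F$ can produce an error $\varepsilon\rho$ in $U_{n+1}$.

The proofs occupy the next three sections. From now on, $C$ denotes constants that depend only on $p$ and $\theta$, unless stated otherwise.

## 3. The Faber recurrence

### 3.1 The exterior conformal map

Standard facts used here can be found in [16, 17]. Let
$$\Psi(w)=\gamma w+\gamma_0+\gamma_1w^{-1}+\cdots,\qquad\gamma>0,$$
map $|w|>1$ conformally onto the unbounded component of $\mathbb C\setminus K$. Its coefficients are real, $\rho/4\le\gamma\le\rho$, and $|\gamma_0|\le2\gamma$. The Green function $g$ equals $\log|\Psi^{-1}|$ on this component and zero elsewhere. Every polynomial $h$ satisfies the Bernstein–Walsh inequality
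$$|h(z)|\le\|h\|_K\,e^{g(z)\deg h}. \tag{3.1}$$

For $z\in K$, the function $f(\omega)=\gamma/(\Psi(1/\omega)-z)$ is normalized and univalent in the unit disk. The classical bounds for $\omega f'/f$, for $f$, and for its coefficients give, on the circle $|w|=e^\xi$,
$$\left|\frac{w\Psi'(w)}{\Psi(w)-z}\right|\le\coth\frac\xi2,\qquad|\Psi(w)-z|\ge\gamma\xi^2,\qquad\operatorname{mean}|\Psi(w)-z|^{-2}\le\frac{C}{\gamma^2\xi^3}. \tag{3.2}$$

**Lemma 3.1.** *The function $\sigma(\xi)=\Psi(e^\xi)$ is the inverse of $g$ on $(0,\infty)$. The quotient $\sigma(\xi)/\xi$ is nondecreasing, and $\sigma(\xi)/\sinh^2(\xi/2)$ is nonincreasing. Moreover,*
$$g(z)\le g(|z|)\le g(1)\max(1,|z|).$$

*Proof.* Since $g(0)=0$, we have $g(z)=\int\log|1-z/\zeta|\,d\mu(\zeta)$, where the equilibrium measure $\mu$ is symmetric. For $\operatorname{Re}\zeta\le0$, the polynomial $(1-z/\zeta)(1-z/\bar\zeta)$ has nonnegative coefficients. Hence $g(z)\le g(|z|)$, and $g$ increases from $0$ to $\infty$ on the positive axis. By symmetry its inverse is $\sigma$.

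Harnack's inequality in the right half-plane shows that $g(x)/x$ is nonincreasing. Finally, (3.2) with $z=0$ gives $\sigma'/\sigma\le\coth(\xi/2)$. ∎

The Faber polynomials are defined by $\Phi_j(\Psi(w))=w^j+O(1/w)$. They satisfy
$$\frac{w\Psi'(w)}{\Psi(w)-z}=\sum_{j\ge0}\Phi_j(z)w^{-j}. \tag{3.3}$$
Put $R_j=\Phi_j-\Phi_j(0)$. Every polynomial has an expansion $h=h(0)+\sum_{j\ge1}h_jR_j$, in which $h_j$ is the coefficient of $w^j$ in $h(\Psi(w))$. By Bessel's inequality, for every $\xi>0$,
$$\sum_{j\ge1}|h_j|^2\le\operatorname*{mean}_{|w|=e^\xi}|h(\Psi(w))|^2. \tag{3.4}$$

With $\Lambda$ as in Theorem 2.2, we also have
$$\max_{j\le s}\|\Phi_j\|_K\le C\Lambda,\qquad\sum_{k=0}^s|\gamma_k|\le C\Lambda\rho. \tag{3.5}$$
The first bound is due to Kővari and Pommerenke [11], who proved $\|\Phi_j\|_K\le C\sqrt j$ for every continuum and $\|\Phi_j\|_K\le2$ for convex sets. The second follows from the area theorem in general. For convex $K$ it follows from Hardy's inequality, because $\Psi'$ has $H^1$ norm at most $\rho$.

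### 3.2 A consequence of optimality

Optimality enters the proof only through the following lemma.

**Lemma 3.2.** *For each $p$ there is $\Gamma_p\ge1$ with the following property. If $K$ is admissible and $g(1)\le1$, then some real polynomial $P=e^z+O(z^{p+1})$ of degree at most $\Gamma_p/g(1)$ satisfies $\|P\|_K\le1$.*

*Proof.* **Step 1.** Let $m=\lceil4/g(1)\rceil$, so that $4\le mg(1)\le5$. Put
$$T=\sum_{j=1}^{2m-1}a_j\Phi_j,\qquad a_j=\frac1m\Big(1-\frac{|j-m|}{m}\Big)e^{-j/m}.$$
For $z\in K$, the value $mT(z)$ is the mean of $(w/|w|)^m$ times (3.3) over $|w|=e^{1/m}$, weighted by the Fejér kernel. So (3.2) gives $\|T\|_K\le m^{-1}\coth(1/(2m))\le3$.

The function $T(\Psi(w))-\sum a_jw^j$ vanishes at infinity, and $\sum a_j\le1$. By the maximum principle it is bounded by $4$. Jensen's inequality then gives
$$T(1)\ge e^{mg(1)-1}-4>16.$$

Thus $E=(T-T(0))/(T(1)-T(0))$ satisfies $E(0)=0$, $E(1)=1$ and $\|E\|_K\le1/2$. By (3.1) and Lemma 3.1, $|E|\le e^{10}$ on the unit disk. Put $x=1/(1-z)$. Schwarz's lemma shows that on $K$
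$$|E|\le e^{10}\min(1,|z|)\le2e^{10}|x-1|.$$

**Step 2.** Let $N/D$ be the $(p-1,p)$ Padé approximant to $e^z$. Its poles lie in the open right half-plane, and $|D(iy)|^2-|N(iy)|^2=ay^{2p}$ with $a>0$ [7, Sections IV.3–4]. The bounded subharmonic function $|N/D|^2+a|z^p/D|^2$ is therefore at most one in the left half-plane. So there is $\varepsilon=\varepsilon(p)>0$ such that, in this half-plane,
$$|N/D|\le1-2\varepsilon|x-1|^{2p}.$$

As a function of $x$, the approximant is analytic on the closed disk $|x-\frac12|\le\frac12$. Subtract its Taylor polynomial of degree $2p-1$ at $x=1$, divide by $(x-1)^{2p}$, and approximate the quotient uniformly. This gives a real polynomial $\pi$, depending only on $p$, with $|\pi(x)-N/D|\le\varepsilon|x-1|^{2p}$ on the disk.

**Step 3.** For $k\ge2p$, the function $\tilde x=(1-E^k)/(1-z)$ is a polynomial in $z$. On $K$ it satisfies
$$|\tilde x-x|\le|E|^k\le2^{2p-k}(2e^{10})^{2p}|x-1|^{2p}.$$
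Choose $k=k(p)$ so large that $|\pi(\tilde x)-\pi(x)|\le\varepsilon|x-1|^{2p}$ on $K$. Then $P=\pi(\tilde x)$ is bounded by one on $K$ and equals $e^z+O(z^{2p})$. Its degree is at most $2mk\deg\pi$. ∎

Now let $P$ be $\theta$-optimal for $K$, with $s\ge\Gamma_p$. The Green function of $hK$ is $g(z/h)$. Choose $h$ with $g(1/h)=\Gamma_p/s$. Lemma 3.2 gives $h\le h_{s,p}(K)\le1/\theta$, and so $g(1)\le g(\theta)/\theta\le\Gamma_p/(\theta s)$. With $\Gamma=\Gamma_p/\theta$, we conclude that
$$g(z)\le\frac\Gamma s\max(1,|z|),\qquad|P(z)|\le e^{\Gamma\max(1,|z|)}\qquad(z\in\mathbb C). \tag{3.6}$$

### 3.3 The Faber triple

Write $1/\Psi(w)=\sum_{k\ge1}d_kw^{-k}$. Define a triple by
$$A_{jk}=d_{j-k}\quad(j>k),\qquad c_j=R_j'(0),\qquad\frac{P(z)-1}{z}=1+\sum_jb_jR_j(z). \tag{3.7}$$
Since $R_j(\Psi(w))=w^j+O(1)$, comparison of positive powers of $w$ gives $R_j/z=c_j+\sum_{k<j}d_{j-k}R_k$. So (1.2) holds, and the triple has stability polynomial $P$. Differentiating (3.3) at $z=0$ gives
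$$\sum_{j\ge1}c_jw^{-j}=\frac{w\Psi'(w)}{\Psi(w)^2},\qquad c_j=jd_j. \tag{3.8}$$

**Lemma 3.3.** *We have $|d_j|\le(C/s)e^{\Gamma j/s}$ for all $j\ge1$, and $\|A\|_\infty,\ \|b\|_1,\ \|c\|_\infty\le C$.*

*Proof.* We use the theorem of Littlewood and Paley [8, Theorem 3.3]. It states that if $f$ is univalent in the unit disk and $|f(\omega)|\le M/(1-|\omega|)$, then its Taylor coefficients are bounded by an absolute constant times $M$.

Take $f(\omega)=1/\Psi(e^{\Gamma/s}/\omega)$. For $|\omega|=e^{-\xi}$, the point $\zeta=1/f(\omega)$ has $g(\zeta)=\Gamma/s+\xi$. By (3.6), $|\zeta|\ge s\xi/\Gamma$. So we may take $M=\Gamma/s$. This bounds $d_j$, and hence $A$ and $c$.

Next apply (3.4) to $(P-1)/z$ with $\xi=2\Gamma/s$. By (3.1),
$$\|b\|^2\le C\sum_kd_k^2e^{-4\Gamma k/s}\le C/s.$$
The Cauchy–Schwarz inequality gives $\|b\|_1\le C$. ∎

### 3.4 Two independence estimates

The next two lemmas give the freedom needed for the order conditions. The first concerns an initial fraction of the stages, and the second concerns the remaining ones. In both, $\pi$ is any real polynomial of degree at most $p$.

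**Lemma 3.4.** *Let $0<\delta\le1/2$. There is a constant $C_\delta$ such that, for $s\ge C_\delta$ and $m=\lceil\delta s\rceil$,*
$$|\pi|\le C_\delta\max_{j\le m}|(\pi(A)u)_j|\qquad\text{for }u=\mathbf 1\text{ and for }u=c.$$

*Proof.* Extend $A$ and $u$ to all positive indices. Put $x=\pi(A)u$ and $X=\max_{j\le m}|x_j|$. Lemma 3.3 gives $|x_j|\le C|\pi|e^{2\Gamma j/s}$. Since $A$ is Toeplitz,
$$\sum_{j\ge1}x_jw^{-j}=\pi(1/\Psi(w))\sum_{j\ge1}u_jw^{-j}. \tag{3.9}$$

On the disk $|z|\le\sigma(1/s)$ we have $|P|\le e$. As $P'(0)=1$, Cauchy's estimate gives $\sigma(1/s)\le e$. Let $4\Gamma\le\lambda\le s$ and $y(\lambda)=1/\sigma(\lambda/s)$. Lemma 3.1 and (3.6) imply
$$\frac{1}{C\lambda^2}\le y(\lambda)\le1.$$

Set $w=e^{\lambda/s}$ in (3.9). For $u=\mathbf 1$, the last sum is $1/(w-1)\ge s/(2\lambda)$. For $u=c$, it equals $(\sigma'/\sigma^2)(\lambda/s)$ by (3.8), and this is at least $sy(\lambda)/\lambda$ by Lemma 3.1. In both cases it is at least $s/(C\lambda^3)$. Splitting the left side at $j=m$, we obtain
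$$|\pi(y(\lambda))|\le C\lambda^3\big(X+|\pi|e^{-\delta\lambda/2}\big).$$

Apply this at $\lambda,2\lambda,\dots,2^p\lambda$, assuming $s\ge2^p\lambda$. Lemma 3.1 gives $y(2\lambda)\le y(\lambda)/2$. So the $p+1$ evaluation points lie in $(0,1]$ and are separated by at least $1/(C\lambda^2)$. Lagrange interpolation yields
$$|\pi|\le C\lambda^{2p+3}\big(X+|\pi|e^{-\delta\lambda/2}\big).$$
Now fix $\lambda$ so large that the last term can be absorbed on the left. ∎

**Lemma 3.5.** *There is $\delta_0\in(0,1)$, depending only on $p$ and $\theta$, such that for $s\ge1/\delta_0$,*
$$\sum_{j>\delta_0s}|(b^\top\pi(A))_j|\ge\delta_0|\pi|.$$

*Proof.* Suppose not. Then there is a sequence of counterexamples with $\delta_0\to0$, $s\to\infty$ and $|\pi|=1$. By (3.6) and Montel's theorem, we may assume that $P\to f$ locally uniformly and that $\pi\to\pi_*\ne0$. The limit $f$ is entire, and $f'(0)=1$.

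Let $Bh=(h-h(0))/z$. By (1.2), $\pi(B)BP$ differs by a constant from $b^\top\pi(A)R$. We have $|c_j|\le Cj/s$ and $|A_{jk}|\le C/s$, so (1.2) and the discrete Gronwall inequality give
$$|R_j(z)|\le e^{C|z|j/s}-1.$$
Splitting the sum at $j=\delta_0s$, we find
$$|b^\top\pi(A)R(z)|\le C\big(e^{C|z|\delta_0}-1\big)+\delta_0e^{C|z|}\longrightarrow0.$$

Hence $\pi_*(B)B^2f=0$. Now $z^lB^lf$ differs from $f$ by a polynomial. Multiplication by $z^{p+2}$ therefore shows that $z^p\pi_*(1/z)f(z)$ is a polynomial. Being entire and rational, $f$ is itself a polynomial.

On the other hand, $g(z)\ge\log(|z|/\rho)$, so (3.6) forces $\rho\to\infty$. The connected set $K$ meets every circle about $0$ of radius at most $\rho$. Therefore every circle about $0$ contains a point where $|f|\le1$. A polynomial with this property is constant, which contradicts $f'(0)=1$. ∎

## 4. Satisfying the order conditions by a change of stages

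This section is linear algebra, and its constants depend only on $p$ and the number $\kappa$ below.

**Proposition 4.1.** *For each $p$ there is an integer $N\ge1$ with the following property. Let $(A,b,c)$ have stability polynomial in $\Pi_{s,p}$, and let $A$ be Toeplitz. Suppose that for some integer $m\ge1$, some $\kappa\ge1$, and all real polynomials $\pi$ of degree at most $p$,*
$$\|A\|_\infty,\ \|b\|_1,\ \|c\|_\infty\le\kappa, \tag{4.1}$$
$$|\pi|\le\kappa\max_{j\le m}|(\pi(A)u)_j|\quad\text{for }u=\mathbf 1\text{ and }u=c, \tag{4.2}$$
$$|\pi|\le\kappa\sum_{j>Nm+1}|(b^\top\pi(A))_j|. \tag{4.3}$$
*Then some change of stages $S$ produces a method of order $p$. It satisfies $\|S\|_\infty,\|S^{-1}\|_\infty\le C$, and $S-\eta I$ has rank at most $C$ for some $\eta>0$.*

*Proof.* For $p\le2$, take $S=I$. Let $p\ge3$. Steps 1–3 make the vectors $\varphi(t)$ uniformly independent on the early stages. Step 4 then uses the later stages to correct the weights.

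**Step 1. A small auxiliary method.** There is a pair $(\hat A,\hat c)$, of some size $N$, whose vectors $\hat\varphi(t)$ with $2\le|t|\le p$ are linearly independent. This is a form of Butcher's independence theorem [4], and we recall the argument.

Suppose that the numbers $\psi(t)$, $|t|\le q$, can be prescribed arbitrarily at the last stage of a suitable pair. This is true for $q=1$. At that stage the numbers $\varphi(t)$, $2\le|t|\le q+1$, are distinct monomials in the prescribed values. So for a finite direct sum of such pairs, the vectors $\varphi(t)$ are independent. By appending one stage, we can then prescribe $\psi(t)$ for all $|t|\le q+1$. Induction gives the claim.

**Step 2. Embedding the auxiliary method.** Put $i_a=am+1$ for $1\le a\le N$, and call these indices *special*. The indices $j\le i_N$ form the *head*, and the others form the *tail*. Let $u_0=c$. For $a\ge1$, let $u_a$ have entries $1$ for $j\ge i_a$ and $0$ otherwise.

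For $k\ge1$, the vector $\pi(A)u_k$ is $\pi(A)\mathbf 1$ shifted down by $km$ places. Applying (4.2) successively on the blocks $km<j\le(k+1)m$, we find that any polynomials $\pi_k$ of degree at most $p$ satisfy
$$\sum_{k=0}^{a-1}|\pi_k|\le C\max_{j<i_a}\Big|\Big(\sum_{k=0}^{a-1}\pi_k(A)u_k\Big)_j\Big|.$$
By duality, a row vector supported on $j<i_a$ can be given arbitrary values on the vectors $A^lu_k$ with $k<a$ and $l\le p$. Its $1$-norm can be kept below $C$ times the largest of these values in modulus.

Hence there is a row $\ell_a$, with entry $1$ at $i_a$ and zeros beyond, such that $\|\ell_a\|_1\le C$ and
$$\ell_aA^lc=(\hat A^l\hat c)_a,\qquad\ell_aA^lu_k=(\hat A^l)_{ak}\qquad(0\le l\le p,\ 1\le k\le N). \tag{4.4}$$
For $k\ge a$ the second identity is automatic: both sides vanish unless $k=a$ and $l=0$, when both equal one.

Let $V_1$ be the identity with each column $i_a$ replaced by $u_a$. Let $V_2$ be the identity with each row $i_a$ replaced by $\ell_aV_1$. Both differ from $I$ by a strictly lower triangular matrix of rank at most $N$, whose $(N+1)$st power therefore vanishes. So both matrices and their inverses have $\infty$-norm at most $C$.

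Put $T=V_2V_1^{-1}$. Row $i_a$ of $T$ is $\ell_a$. Since $\ell_au_k=\delta_{ak}$, we also have $Tu_k=V_2\mathbf e_{i_k}=\mathbf e_{i_k}$. Write $A'=TAT^{-1}$ and $c'=Tc$, and let $J$ have columns $\mathbf e_{i_1},\dots,\mathbf e_{i_N}$. Then (4.4) becomes
$$J^\top A'^{\,l}c'=\hat A^l\hat c,\qquad J^\top A'^{\,l}J=\hat A^l\qquad(0\le l\le p). \tag{4.5}$$

**Step 3. Suppressing the other nonlinear terms.** For $0<\eta\le1$, let $D$ be diagonal, with entries $1$ at the special indices and $\eta$ elsewhere. After the change of stages $DT$ we have $\psi(t)=D\chi(t)$, where
$$\chi(\bullet)=c',\qquad\chi([t_1,\dots,t_k])=A'D^{k-1}\big(\chi(t_1)\cdots\chi(t_k)\big).$$
For $|t|\le p$, the vector $\chi(t)$ is a polynomial in $\eta$ whose coefficients have $\infty$-norm at most $C$.

At $\eta=0$, the factor $D^{k-1}$ equals $I$ for $k=1$ and $JJ^\top$ for $k\ge2$. Thus (4.5) gives $J^\top\chi(\bullet^{(l)})=\hat A^l\hat c$. For a branched tree $t=[t_1,\dots,t_k]$, it gives
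$$J^\top\chi(t^{(l)})=\hat A^{l+1}\big(J^\top\chi(t_1)\cdots J^\top\chi(t_k)\big).$$
By induction, $J^\top\chi(t)=\hat\psi(t)$ at $\eta=0$ for all $|t|\le p$.

Since $J^\top D=J^\top$, it follows that $\|J^\top\varphi(t)-\hat\varphi(t)\|_\infty\le C\eta$. Fix $\eta$ sufficiently small, depending only on $p$ and $\kappa$. By Step 1 there are rows $\lambda_t$, supported on the special indices, with
$$\|\lambda_t\|_1\le C,\qquad\lambda_t\varphi(t')=\delta_{tt'}\qquad(2\le|t|,|t'|\le p). \tag{4.6}$$

From now on $(A,b,c)$ denotes the transformed triple. For $j$ in the tail, $DT\mathbf e_j=\eta\mathbf e_j$. The tail entries of $b^\top\pi(A)$ have therefore been divided by $\eta$, and (4.3) still holds. By duality, given numbers $y_0,\dots,y_p$, there is a vector $v$ supported on the tail with
$$b^\top A^lv=y_l\quad(0\le l\le p),\qquad\|v\|_\infty\le C\max_l|y_l|. \tag{4.7}$$

**Step 4. Correcting the weights.** Let $t$ be branched with $|t|\le p$. Put $\lambda=\lambda_t$, and let $v$ be supported on the tail. Then $\lambda v=\lambda Av=0$. The change of stages $I-v\lambda$ has inverse $I+v\lambda$, and gives
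$$A_*=A+Av\lambda-v\lambda A,\qquad b_*^\top=b^\top+(b^\top v)\lambda,\qquad c_*=c-v\lambda c.$$

The head rows of $A$ and $c$ do not change. Neither, therefore, do the head entries of any $\varphi(t')$, so (4.6) is preserved. The matrix $I-v\lambda$ fixes vectors supported on the tail, so (4.3) and (4.7) are preserved too.

A branched tree is not of the form $[t']$. Hence (4.6) gives $\lambda c=\lambda\varphi([\bullet])=0$ and, for $2\le|t'|<p$,
$$\lambda A\varphi_*(t')=\lambda\varphi([t'])=0.$$
Consequently $c_*=c$, and
$$\psi_*(t')=A\big(\varphi_*(t')+\delta_{tt'}v\big)\quad(2\le|t'|<p),$$
$$b_*^\top\varphi_*(t')=b^\top\big(\varphi_*(t')+\delta_{tt'}v\big)\quad(2\le|t'|\le p).$$

Say that $t'$ *contains* $t$ if some vertex of $t'$, together with all its descendants, forms $t$. For trees of order at most $p$, the last formulas have two consequences:

- the weight of a tree that does not contain $t$ is unchanged;
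- the weight of $t^{(l)}$ increases by $b^\top A^lv$.

By (4.7), a vector $v$ with $\|v\|_\infty\le C$ makes the weights of all $t^{(l)}$ of order at most $p$ correct.

Perform this correction for each branched tree in turn, in nondecreasing order of $|t|$. If $t'$ was treated earlier, then no tree $t'^{(l)}$ contains $t$. No tree $\bullet^{(l)}$ contains $t$ either. Thus conditions already satisfied remain satisfied, and the final method has order $p$.

The number of corrections depends only on $p$, so all norms remain bounded by $C$. The matrix $S$ is the product of the corrections with $DT$, which gives the rank assertion. ∎

*Proof of Corollary 2.4.* Let $A$ be the lower shift matrix and $c=\mathbf e_1$, so that $R_j=z^j$. Let $b_j$ be the coefficient of $z^{j+1}$ in $P$, and take $m=p+1$. Then (4.1) and (4.2) hold for some $\kappa$. The last nonzero entry of $b^\top A^l$ has index $s-1-l$. So (4.3) also holds for some $\kappa$ once $s\ge(N+1)(p+1)+2$. ∎

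## 5. Implementation and amplification of internal errors

Return to the Faber triple (3.7). Take $\delta_0$ from Lemma 3.5, and apply Lemma 3.4 with $\delta=\delta_0/(2N)$. For large $s$ we have $Nm+1\le\delta_0s$. Lemmas 3.3–3.5 then verify (4.1)–(4.3), with $\kappa$ depending only on $p$ and $\theta$.

Let $S$ be given by Proposition 4.1. Put $W=SR$ and $W_0=0$. The resulting method has order $p$, stability polynomial $P$ and stage polynomials $1+W_j$. By (3.5), $\|W_j\|_K\le C\Lambda$.

### 5.1 The Shu–Osher coefficients

Comparing positive powers of $w$ after the substitution $z=\Psi(w)$, we obtain
$$z=\gamma R_1,\qquad zR_j=\gamma R_{j+1}+\sum_{k=1}^j\gamma_{j-k}R_k-\gamma\Phi_j(0)R_1. \tag{5.1}$$
By (3.5), the coefficients of $z(1+W_{i-1})$ in the basis $R_k$ have $1$-norm at most $C\Lambda\rho$. The coefficient of $R_i$ is $\gamma S_{i-1,i-1}$, where we set $S_{00}=1$.

For $i<s$, define $\beta_i=S_{ii}/(\gamma S_{i-1,i-1})$. The diagonal entries of $S$ and $S^{-1}$ are bounded by $C$, so
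$$\frac1{C\rho}\le|\beta_i|\le\frac C\rho\qquad(i<s). \tag{5.2}$$
The polynomial $W_i-\beta_iz(1+W_{i-1})$ has degree less than $i$ and vanishes at $0$. Write it as $\sum_{j<i}\alpha_{ij}W_j$. Since $\|S^{-1}\|_\infty\le C$, we get $\sum_j|\alpha_{ij}|\le C\Lambda$.

For the last row, write $P-1=\sum_{j\le s}P_jR_j$. Letting $\xi\to0$ in (3.4) and using (3.1) gives $\sum_jP_j^2\le1$. Put $\beta_s=P_s/(\gamma S_{s-1,s-1})$, and define $\alpha_{sj}$ as before, with $P-1$ in place of $W_s$. Then $|\beta_s|\le C/\rho$ and $\sum_j|\alpha_{sj}|\le C\sqrt s$.

The scheme (1.1) with these coefficients has stage polynomials $1+W_j$ and stability polynomial $P$. These stage polynomials are linearly independent, so together with $P$ they determine the Butcher coefficients. Hence (1.1) is the method constructed above. This proves parts 1 and 3 of Theorem 2.2.

### 5.2 The error bound

**Lemma 5.1.** *Let $Z=\tau L$ be as in Theorem 2.2, and let $F(U)=LU$. Suppose that each evaluation $\tau F(Y_j)$, $0\le j<s$, is perturbed by $\nu_j$. Let $h$ be $P$ or a stage polynomial. Then the corresponding computed value changes by $\sum_j\omega_j(Z)\nu_j$, where the polynomials $\omega_j$ satisfy*
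$$\max_{z\in K}\sum_j|\omega_j(z)|\le\frac{Cs^2}{\rho}\|h\|_K,\qquad\Big\|\sum_j\omega_j(Z)\nu_j\Big\|\le\frac{Cs^2}{\rho}\|h\|_K\max_j\|\nu_j\|.$$

*Proof.* Let $\mathcal A$ be the full $s\times s$ Butcher matrix. Let $a^\top$ be the row of Butcher coefficients belonging to $h$, so that $h(z)=1+za^\top(I-z\mathcal A)^{-1}\mathbf 1$. The perturbed equations give $\omega(z)^\top=a^\top(I-z\mathcal A)^{-1}$. By the resolvent identity,
$$\frac{h(\zeta)-h(z)}{\zeta-z}=a^\top(I-z\mathcal A)^{-1}(I-\zeta\mathcal A)^{-1}\mathbf 1=\sum_{j=0}^{s-1}\omega_j(z)\big(1+W_j(\zeta)\big).$$

Expand the same divided difference as $q_0(z)+q(z)^\top R(\zeta)$. Since $R=S^{-1}W$,
$$(\omega_1,\dots,\omega_{s-1})=q^\top S^{-1},\qquad\omega_0=q_0-\sum_{j\ge1}\omega_j. \tag{5.3}$$

Fix $z\in K$. On the curve $\zeta=\Psi(w)$, $|w|=e^{1/s}$, inequality (3.1) gives $|h(\zeta)-h(z)|\le(e+1)\|h\|_K$. The maximum principle, together with (3.2) and (3.4), now yields
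$$|q_0(z)|\le\frac{Cs^2}{\rho}\|h\|_K,\qquad\|q(z)\|\le\frac{Cs^{3/2}}{\rho}\|h\|_K. \tag{5.4}$$
The scalar estimate follows from (5.3), (5.4) and the Cauchy–Schwarz inequality.

For the matrix estimate, (5.3) gives
$$\sum_j\omega_j(Z)\nu_j=q_0(Z)\nu_0+\sum_{j\ge1}q_j(Z)\nu_j',\qquad\nu_j'=\sum_k(S^{-1})_{jk}(\nu_k-\nu_0).$$
Here $\big(\sum_j\|\nu_j'\|^2\big)^{1/2}\le C\sqrt s\max_j\|\nu_j\|$.

If $Z$ is normal, the block row $[q_1(Z),\dots,q_{s-1}(Z)]$ has norm at most $\max_K\|q(z)\|$. If the numerical range of $Z$ lies in $K$, the same holds up to a factor $1+\sqrt2$, because the numerical range is a complete $(1+\sqrt2)$-spectral set [5]. The term $q_0(Z)$ is bounded in the same way, and (5.4) finishes the proof. ∎

*Proof of Theorem 2.2, part 2.* In (1.1), the evaluation at $Y_{i-1}$ occurs only in the equation for $Y_i$. For $i<s$, a residual $r_i$ is therefore the same as the perturbation $\nu_{i-1}=r_i/\beta_i$. Thus $Q_i=\omega_{i-1}/\beta_i$ for $i<s$, while $Q_s=1$. Apply (5.2) and Lemma 5.1 with $h=P$. ∎

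### 5.3 The negative real axis

*Proof of Corollary 2.3.* Apply Theorem 2.2 with $\theta=1$, $K=[-\rho,0]$ and $\rho=\rho_{s,p}$. Here $\sigma(\xi)=\rho\sinh^2(\xi/2)$. By (3.6), $\sigma(\Gamma/s)\ge1$, so $\rho\ge s^2/C$.

For this set, $\gamma_k=0$ when $k\ge2$. The coefficient matrix in (5.1) is therefore tridiagonal plus a matrix of rank one. Both $S$ and $S^{-1}$ are multiples of $I$ plus matrices of rank at most $C$. Hence the entries $\alpha_{ij}$ with $j\le i-3$ agree with those of a matrix of rank at most $C$. The sums in (1.1) can thus be formed from the last two stages and at most $C$ running sums.

For the error bound, include the difference of the values of $\tau G$ in $\nu_j$. Let $X$ be the largest norm of a stage difference, and put $r=\max_i\|r_i\|$. Then $\|\nu_j\|\le\tau\ell X+C\rho r$. Since $\Lambda=1$ and $s^2/\rho\le C$, Lemma 5.1 gives
$$X\le C\|\epsilon_n\|+C\tau\ell X+Cs^2r,\qquad\|\epsilon_{n+1}\|\le\|\epsilon_n\|+C\tau\ell X+Cs^2r.$$
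When $\tau\ell$ is small enough, the first inequality gives $X\le C\|\epsilon_n\|+Cs^2r$. Substitute this in the second. ∎

## 6. Conclusion

At any fixed order and for sufficiently many stages, the step size allowed by an optimal stability polynomial is attained by an actual Runge–Kutta method. Neither the nonlinear order conditions nor internal stability requires an extra stage. The total amplification obeys the same $O(s^2)$ bound as for RKC methods, uniformly over all admissible sets.

The result is asymptotic. We have not estimated $s_0$ or $C$. They depend on $p$, and those produced by this proof are likely to be large. The order obtained is the classical order, and we make no claim about order reduction. The abscissas are bounded, but need not be increasing or lie in $[0,1]$. Finally, although the bound on $\sum_i|Q_i|$ has the optimal exponent, an individual $Q_i$ may be of order $s^2$, compared with order $s$ for RKC methods. Optimizing the change of stages for moderate $s$, with these properties in view, is a natural next problem.
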